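\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\es}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Tumor growth with phenotypic heterogeneity: existence of solutions and incompressible limit by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two main results of N.~David on a cross-diffusion model of tumor growth with a continuous phenotypic trait: the existence of weak solutions, and their convergence to a Hele-Shaw problem, complementarity relation included. Both follow from one a priori estimate. The flux is close in $L^2$ to its own average over a short time interval, and the equation bounds this average in $H^1$. Rellich's theorem then gives strong compactness before anything is known about the limit. We need neither compensated compactness nor an energy identity for the limit problem, and the solutions need not have compact support.
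\end{abstract}

\section{Introduction}

Let $n(y,x,t)$ be the density of cells with trait $y\in[0,1]$ at position $x\in\R^d$ and time $t>0$. All cells move down the gradient of a common pressure $p$, and they grow at a rate $R(y,p)$. For $\gamma>1$, this leads to the system
\begin{equation}\label{eq:system}
\begin{dcases}
\partial_t n-\nabla\cdot(n\nabla p)=nR(y,p),\\
\varrho=\int_0^1 n\dd y,\qquad p=\varrho^\gamma ,
\end{dcases}
\end{equation}
with initial datum $n_0$. Integration in $y$ gives a porous medium equation with a source,
\begin{equation}\label{eq:total}
\partial_t\varrho=\Delta u+f,\qquad u:=\frac{\gamma}{\gamma+1}\varrho^{\gamma+1},\qquad f:=\int_0^1 nR(y,p)\dd y .
\end{equation}
In terms of the fractions $\sigma=n/\varrho$, we have $n\nabla p=\sigma\nabla u$. The fractions are transported without being smoothed. The main difficulty, both in constructing solutions and in letting $\gamma\to\infty$, is therefore the strong compactness of $\nabla u$.

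\paragraph{Structured and porous medium models.}
Pressure-driven populations with a continuous trait were studied by Lorenzi, Perthame and Ruan \cite{LPR}. For a single population, Perthame, Quir\'os and V\'azquez \cite{PQV} showed that a Hele-Shaw problem arises as $\gamma\to\infty$. System~\eqref{eq:system} was analysed by David \cite{David}, who proved the existence of weak solutions and established the incompressible limit. These are the results we reprove.

\paragraph{Multi-species extensions.}
Two methods are available for systems with a common pressure. The first bounds second derivatives of $p$, at the price of further assumptions on the data and the growth rates; see Gwiazda \textit{et al.}~\cite{GPS} and Jacobs \cite{Jacobs2}. The second, due to Price and Xu \cite{PX}, Liu and Xu \cite{LX} and Jacobs \cite{Jacobs1}, works with $u$ and is the one followed in \cite{David}. One extracts weak limits, identifies the nonlinear terms by compactness or compensated compactness, and proves an energy identity for the limit equation. Comparison with the energy identity of the sequence then upgrades weak convergence to strong convergence. Recent variants treat chemotaxis \cite{HLP}, Brinkman's law \cite{LL} and age structure \cite{Wildes}.

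\paragraph{Our contribution.}
We compare each solution with itself at an earlier time, so that the limit plays no role in the compactness argument. Testing Eq.~\eqref{eq:total} on $[t,t+h]$ against $u-u(t)$ shows that
\[
\nabla u\quad\text{is close in $L^2$ to}\quad \nabla u^h,\qquad u^h(t):=\frac1h\int_t^{t+h}u(s)\dd s .
\]
On the other hand, $\Delta u^h=(\varrho(t+h)-\varrho(t))/h-f^h$ is bounded for fixed $h$. Hence $\nabla u$ is compact. The same statement, Proposition~\ref{prop:compact}, yields existence and the incompressible limit. In each case only a short estimate of the source term has to be added, and all limits are then products of a weakly and a strongly convergent factor.

In particular, we do without the entropy and moment bounds, the Aubin--Lions and compensated compactness lemmas, the energy identity for the Hele-Shaw problem and the finite speed of propagation, all of which are used in \cite{David}. The additional $L^4$-estimates of \cite[Theorems~2.4--2.5]{David} hold under further hypotheses and play no part in the two main results. We do not revisit them.

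Several ingredients are borrowed. The variable $u$ comes from \cite{PX,LX,Jacobs1}. The convexity proof of Lemma~\ref{lem:energy} and the estimate \eqref{eq:AL} go back to Alt and Luckhaus \cite{AL}. Time regularisations are a classical tool for the convergence of gradients \cite{Landes}, and fractional time regularity is known for evolution variational inequalities \cite{Savare}. Integrating the pressure in time to control its Laplacian is the idea of the Baiocchi transform; see \cite{EJ}. A primitive of $R$ is paired with the transport equation, for smooth solutions, in \cite[Section~5]{David} and \cite[Section~2]{Jacobs2}; Lemma~\ref{lem:source} is a finite-difference version of that device. The transport of fractions along a smooth flow is used in \cite{BHIM}. What we add is the compactness argument of Lemma~\ref{lem:key} and Proposition~\ref{prop:compact}, which we have not found in the literature on these models.

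\paragraph{Plan of the paper.}
Section~\ref{sec:results} contains the statements. In Section~\ref{sec:existence} we build approximate solutions, prove the compactness result and deduce existence. Section~\ref{sec:limit} applies the same result as $\gamma\to\infty$.

\paragraph{Notation.}
We write $Q_T=\R^d\times(0,T)$, and $B_r$ for the ball of radius $r$ centred at the origin. The operators $\nabla$ and $\Delta$ act on $x$, and $\langle\cdot,\cdot\rangle$ is the pairing of $H^{-1}$ with $H^1$. For a function $g$ of time,
\[
D_\tau g(t):=g(t+\tau)-g(t),\qquad g^h(t):=\frac1h\int_0^h g(t+\tau)\dd\tau .
\]

\section{Assumptions and main results}\label{sec:results}

\subsection{Existence of weak solutions}

\paragraph{Assumptions on the reaction term.}
We take $R$ smooth on $[0,1]\times[0,\infty)$ and such that, for some $p_M>0$,
\begin{equation}\label{ass:R}
\partial_pR\le0,\qquad R(\cdot,p_M)\le 0 .
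\end{equation}
We set $M:=\max_{[0,1]\times[0,p_M]}|R|$ and $\varrho_M:=p_M^{1/\gamma}$.

\paragraph{Assumptions on the initial data.}
Let $n_0\in L^1([0,1]\times\R^d)$ and $\varrho_0=\int_0^1n_0\dd y$. We assume that, for some $K\ge1$,
\begin{equation}\label{ass:data}
0\le n_0\le K\varrho_0,\qquad \varrho_0\le\varrho_M\qquad\text{a.e.}
\end{equation}
The well-prepared data of \cite{David} satisfy \eqref{ass:data}, as one sees by letting $\es\to0$ in their definition. The second moment bound and the condition $R(\cdot,0)>0$ imposed there are not needed.

We call $n\ge0$ a \emph{weak solution} of System~\eqref{eq:system} if, for all $T>0$,
\[
n\in (L^1\cap L^\infty)([0,1]\times Q_T),\qquad 0\le p\le p_M,\qquad \nabla p\in L^2(Q_T),
\]
and, for all $\varphi\in C([0,1];C^1_c(\R^d\times[0,T)))$,
\begin{equation}\label{eq:weak}
\int_0^1\!\!\iint_{Q_T}\bigl(-n\,\partial_t\varphi+n\nabla p\cdot\nabla\varphi-nR(y,p)\varphi\bigr)\dd x\dd t\dd y
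=\int_0^1\!\!\int_{\R^d}n_0\,\varphi(y,x,0)\dd x\dd y .
\end{equation}

\begin{theorem}[{\cite[Theorem~2.1]{David}}]\label{thm:existence}
Under assumptions \eqref{ass:R}--\eqref{ass:data}, System~\eqref{eq:system} has a weak solution for every $\gamma>1$. It satisfies $n\le Ke^{2Mt}\varrho$.
\end{theorem}

\subsection{Incompressible limit}

\paragraph{Assumptions on the solutions.}
Let $(n_\gamma,\varrho_\gamma,p_\gamma)$ be any weak solutions, along a sequence $\gamma\to\infty$, with initial data $n_{\gamma,0}$. We assume that, for all $T>0$,
\begin{equation}\label{ass:family}
\sup_\gamma\Bigl(\|n_{\gamma,0}\|_{L^1}+\|n_{\gamma,0}\|_{L^\infty}+\|n_\gamma\|_{L^\infty([0,1]\times Q_T)}\Bigr)<\infty .
\end{equation}
This holds for the solutions of Theorem~\ref{thm:existence} when the data have bounded mass and satisfy \eqref{ass:data} with a common $K$. It also holds in the setting of \cite{David}, where the data have a common compact support and the $L^\infty$-bounds are uniform in $\gamma$; see \cite[Remark~4.1]{David}. As in that paper, we write $v_\gamma=\varrho_\gamma^{\gamma+1}$.

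\begin{theorem}[Hele-Shaw limit, {\cite[Theorem~2.2]{David}}]\label{thm:limit}
Assume \eqref{ass:R} and \eqref{ass:family}. Along a subsequence, $n_{\gamma,0}$ has a weak$^*$ limit $n_{\infty,0}$ in $L^\infty$ and, for all $T,r>0$,
\begin{align*}
n_\gamma&\rightharpoonup n_\infty&&\text{weakly$^*$ in }L^\infty([0,1]\times Q_T),\\
\varrho_\gamma&\rightharpoonup\varrho_\infty={\textstyle\int_0^1}n_\infty\dd y&&\text{weakly$^*$ in }L^\infty(Q_T),\\
p_\gamma,\ v_\gamma&\to p_\infty&&\text{a.e.\ and weakly$^*$ in }L^\infty(Q_T),\\
\nabla v_\gamma&\to\nabla p_\infty&&\text{weakly in $L^2(Q_T)$ and strongly in }L^2(B_r\times(0,T)).
\end{align*}
Moreover, $0\le\varrho_\infty\le1$ and $p_\infty(1-\varrho_\infty)=0$ a.e., and
\begin{equation}\label{eq:limit}
\partial_t\varrho_\infty=\Delta p_\infty+\int_0^1n_\infty R(y,p_\infty)\dd y\qquad\text{in }\cD'(\R^d\times(0,\infty)).
\end{equation}
\end{theorem}

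\begin{theorem}[Complementarity relation, {\cite[Theorem~2.3]{David}}]\label{thm:compl}
The pair $(n_\infty,p_\infty)$ satisfies Eq.~\eqref{eq:weak} with initial datum $n_{\infty,0}$, and
\begin{equation}\label{eq:compl}
p_\infty\Bigl(\Delta p_\infty+\int_0^1n_\infty R(y,p_\infty)\dd y\Bigr)=0\qquad\text{in }\cD'(\R^d\times(0,\infty)).
\end{equation}
\end{theorem}

As usual, $p_\infty\Delta p_\infty$ stands for $\nabla\cdot(p_\infty\nabla p_\infty)-|\nabla p_\infty|^2$. In the proofs we fix $T$; a diagonal extraction gives one subsequence for all $T$.

\section{Existence of weak solutions}\label{sec:existence}

\subsection{Regularised problem}

We use positive smooth data on a large torus, and we delay the fractions in the reaction term. The system then decouples, and we only need the following classical fact on scalar equations \cite[Ch.~V, \S8 and Ch.~IV, \S5]{LSU}.

\begin{quote}
\emph{Let $X$ be a flat torus and $I$ a compact interval. Let $a\in C^\infty(\R)$, with $a'$ positive and constant outside a bounded set, and let $F\in C_c^\infty(X\times I\times\R)$. For every smooth initial datum, the equation $\partial_t\varrho=\Delta a(\varrho)+F(x,t,\varrho)$ has a solution in $C^\infty(X\times I)$.}
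\end{quote}

Fix $\gamma>1$ and let $0<\es<1$. Let $X_\es$ be the torus with cell $[-2/\es,2/\es)^d$, and $\eta_\es$ a standard mollifier in $x$ supported in $B_\es$. On this cell, define
\[
n_{0,\es}:=(1-\es^{d+1})\,\eta_\es*(n_0\mathbf 1_{B_{1/\es}})+\es^{d+1}\varrho_M,\qquad \varrho_{0,\es}:=\int_0^1n_{0,\es}\dd y .
\]
These data satisfy \eqref{ass:data} and $\varrho_{0,\es}\ge\es^{d+1}\varrho_M$. Their mass is at most $\|n_0\|_{L^1}+4^d\varrho_M$, and $n_{0,\es}\to n_0$ in $L^1_{\rm loc}$ as $\es\to0$.

Put $\varrho_\es(0)=\varrho_{0,\es}$, and $\sigma_\es(t)=n_{0,\es}/\varrho_{0,\es}$ for $t\le0$. Write $\hat\sigma_\es(t):=\sigma_\es(t-\es)$, and define $p_\es$ and $u_\es$ from $\varrho_\es$ as in \eqref{eq:system}--\eqref{eq:total}. We solve
\begin{align}
\partial_t\varrho_\es&=\Delta u_\es+f_\es, & f_\es&:=\varrho_\es\int_0^1\hat\sigma_\es R(y,p_\es)\dd y,\label{eq:rhoeps}\\
\partial_t\sigma_\es-\nabla p_\es\cdot\nabla\sigma_\es&=b_\es-\sigma_\es\int_0^1b_\es\dd y, & b_\es&:=\hat\sigma_\es\bigl(R(y,p_\es)+M\bigr).\label{eq:sigmaeps}
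\end{align}
The constant $M$ serves to make $b_\es$ non-negative.

\begin{lemma}\label{lem:approx}
System \eqref{eq:rhoeps}--\eqref{eq:sigmaeps} has a global solution, continuous in time and smooth in $(x,t)$ on each strip $X_\es\times[j\es,(j+1)\es]$, uniformly in $y$. It satisfies
\begin{equation}\label{eq:bounds}
\es^{d+1}\varrho_Me^{-Mt}\le\varrho_\es\le\varrho_M,\qquad 0\le\sigma_\es\le Ke^{2Mt},\qquad \int_0^1\sigma_\es\dd y=1 .
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on the strips. On a given strip, $\hat\sigma_\es$ is already known, is smooth, and satisfies the last two properties in \eqref{eq:bounds}. Thus \eqref{eq:rhoeps} is a scalar equation. By \eqref{ass:R} and the definition of $M$, the two bounds for $\varrho_\es$ in \eqref{eq:bounds} are a subsolution and a supersolution. Their values lie in a compact interval of $(0,\infty)$. We modify the nonlinearities outside this interval and apply the fact quoted above. By comparison the solution stays between the two bounds, so it solves \eqref{eq:rhoeps}.

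Now \eqref{eq:sigmaeps} is a linear ordinary differential equation along the smooth flow of $-\nabla p_\es$, and $0\le b_\es\le2MKe^{2Mt}$. This gives a smooth solution with $0\le\sigma_\es\le Ke^{2Mt}$. Finally, $1-\int_0^1\sigma_\es\dd y$ solves a homogeneous linear equation along the flow, so it remains zero.
\end{proof}

Multiplying \eqref{eq:rhoeps} by $\sigma_\es$ and \eqref{eq:sigmaeps} by $\varrho_\es$, and adding, we find
\begin{equation}\label{eq:neps}
\partial_t(\sigma_\es\varrho_\es)-\nabla\cdot(\sigma_\es\nabla u_\es)=\hat\sigma_\es\varrho_\es R(y,p_\es)+M\varrho_\es(\hat\sigma_\es-\sigma_\es).
\end{equation}
Since $|f_\es|\le M\varrho_\es$, the mass of $\varrho_\es$ is bounded on $[0,T]$ uniformly in $\es$, and so is the integral of $p_\es\le\varrho_M^{\gamma-1}\varrho_\es$. Integrating the identity $\partial_tp_\es=\gamma p_\es(\Delta p_\es+f_\es/\varrho_\es)+|\nabla p_\es|^2$, we obtain
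\begin{equation}\label{eq:gradp}
(\gamma-1)\int_0^T\!\!\int_{X_\es}|\nabla p_\es|^2\le\int_{X_\es}p_\es(0)+\gamma M\int_0^T\!\!\int_{X_\es}p_\es ,
\end{equation}
where the right-hand side is bounded uniformly in $\es$.

\subsection{A priori estimates and compactness}\label{sec:compact}

This subsection concerns a scalar equation, and will be used again in Section~\ref{sec:limit}. Let $X$ be $\R^d$ or a flat torus, and let $\gamma>1$. We consider functions $\varrho\ge0$ and $f$ on $X\times(0,T)$ such that
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\partial_t\varrho=\Delta u+f\ \text{ in }\cD',\qquad u=\frac{\gamma}{\gamma+1}\varrho^{\gamma+1}\in L^2(0,T;H^1(X)),\\
\varrho^\gamma\le p_M,\qquad |f|\le M\varrho,\qquad \|\varrho\|_{L^\infty(0,T;L^1(X))}\le m .
\end{gathered}
\end{equation}
Constants $C$ may depend on $d,T,p_M,M,m$ and on the cut-off $\chi$ introduced below, but \emph{not on $\gamma$ or $X$}. By \eqref{H}, the functions $\varrho$, $u$, $f$ are bounded by $C$ in $L^\infty(0,T;L^1\cap L^\infty)$, and $\varrho\in H^1(0,T;H^{-1})$.

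Let $e(\varrho):=\varrho u/(\gamma+2)$. This is a convex function of $\varrho$ with $e'(\varrho)=u$, so that
\begin{equation}\label{eq:convex}
u(t)\,D_\tau\varrho(t)\le D_\tau e(\varrho)(t)\qquad\text{for $\tau$ of either sign.}
\end{equation}

\begin{lemma}[Energy]\label{lem:energy}
Assume \eqref{H}. If $\psi\in C^1_c(X\times(0,T))$, or if $\psi\in C_c^1(0,T)$, then
\begin{equation}\label{eq:energy}
\iint e(\varrho)\,\partial_t\psi=-\int_0^T\langle\partial_t\varrho,u\psi\rangle=\iint\bigl(\nabla u\cdot\nabla(u\psi)-fu\psi\bigr).
\end{equation}
Moreover, for $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:H1}
\int_{t_1}^{t_2}\!\!\int_X|\nabla u|^2\le\frac C\gamma+C(t_2-t_1),\qquad \|u\|_{L^2(0,T;H^1)}+\|\partial_t\varrho\|_{L^2(0,T;H^{-1})}\le C .
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may assume $\psi\ge0$. Multiply \eqref{eq:convex} by $\psi/|\tau|$ and integrate. The quotients $D_\tau\varrho/\tau$ converge to $\partial_t\varrho$ in $L^2_{\rm loc}(0,T;H^{-1})$, so the limits $\tau\to0^+$ and $\tau\to0^-$ give two opposite inequalities. This proves the first equality in \eqref{eq:energy}, and the second is the equation.

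Taking $\psi=\psi(t)$, we see that $E(t):=\int_Xe(\varrho(t))$ belongs to $W^{1,1}(0,T)$, with
\begin{equation}\label{eq:Eprime}
E'=\langle\partial_t\varrho,u\rangle=-\int_X|\nabla u|^2+\int_Xfu .
\end{equation}
Since $0\le E\le C/\gamma$, the bounds on $u$ follow. The equation then bounds $\partial_t\varrho$.
\end{proof}

Fix a non-negative $\chi\in C^1_c(0,T)$. From now on, $\tau$ and $h$ are positive and smaller than the distance from the support of $\chi$ to $\{0,T\}$. Moving the difference onto $\chi$, we have
\begin{equation}\label{eq:shift}
\Bigl|\int_0^T\chi\,D_\tau g\dd t\Bigr|\le\tau\,\|\chi'\|_{L^\infty}\|g\|_{L^1(0,T)}\qquad\text{for all } g\in L^1(0,T).
\end{equation}
The source will enter only through the quantity
\[
S(\tau):=\int_0^T\!\!\int_X\chi(t)\,f(t+\tau)\,D_\tau u(t)\dd x\dd t .
\]
The next lemma is the key estimate of the paper.

\begin{lemma}[Distance to the time average]\label{lem:key}
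Assume \eqref{H}. Then
\[
\int_0^T\!\!\int_X\chi\,|\nabla u^h-\nabla u|^2\dd x\dd t\le Ch+\frac2h\int_0^hS(\tau)\dd\tau .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Eprime} and \eqref{eq:convex}, for almost every $t\in(0,T-h)$,
\[
\int_t^{t+h}\langle\partial_s\varrho(s),u(s)-u(t)\rangle\dd s=D_hE(t)-\int_Xu(t)\,D_h\varrho(t)\dd x\ \ge\ 0 .
\]
Substituting $\partial_s\varrho=\Delta u+f$ and $s=t+\tau$, we obtain
\[
\int_0^h\!\!\int_X\nabla u(t+\tau)\cdot D_\tau\nabla u(t)\dd x\dd\tau\le\int_0^h\!\!\int_Xf(t+\tau)\,D_\tau u(t)\dd x\dd\tau .
\]
The integrand on the left equals $\frac12|D_\tau\nabla u|^2+\frac12D_\tau\bigl(|\nabla u|^2\bigr)$. Multiply by $2\chi(t)/h$ and integrate in $t$. By \eqref{eq:shift} and \eqref{eq:H1}, the term $D_\tau(|\nabla u|^2)$ contributes at most $Ch$ in absolute value. Hence
\[
\frac1h\int_0^h\!\!\int_0^T\!\!\int_X\chi\,|D_\tau\nabla u|^2\dd x\dd t\dd\tau\le Ch+\frac2h\int_0^hS(\tau)\dd\tau .
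\]
Since $\nabla u^h-\nabla u=\frac1h\int_0^hD_\tau\nabla u\dd\tau$, Jensen's inequality concludes the proof.
\end{proof}

\begin{proposition}[Strong compactness]\label{prop:compact}
Let $(\varrho_k,u_k,f_k)$ satisfy \eqref{H} with exponents $\gamma_k>1$ and common constants $p_M,M,m$. The domains $X_k$ are either $\R^d$, or tori whose sides tend to infinity, in which case we view the functions as periodic on $\R^d$. Suppose that, for each $\chi$, there is a constant $C_\chi$ such that
\begin{equation}\label{S}\tag{S}
S_k(\tau)\le C_\chi\sqrt\tau\qquad\text{for all $k$ and $\tau$.}
\end{equation}
Then there is $u\in L^2(0,T;H^1(\R^d))$ such that, along a subsequence, $(u_k,\nabla u_k)\to(u,\nabla u)$ almost everywhere, in $L^2_{\rm loc}(Q_T)$, and in $L^1(B_r\times(0,T))$ for every $r$.
\end{proposition}

\begin{proof}
Fix an interval $I\Subset(0,T)$ and take $\chi=1$ on $I$. By Lemma~\ref{lem:key} and \eqref{S},
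\begin{equation}\label{eq:close}
\sup_k\|\nabla u_k-\nabla u_k^h\|_{L^2(X_k\times I)}\to0\qquad\text{as }h\to0 .
\end{equation}
The equation and the definition of the average give
\[
\Delta u_k^h=\frac{D_h\varrho_k}{h}-f_k^h,\qquad \partial_t\nabla u_k^h=\frac{D_h\nabla u_k}{h}.
\]
On $\R^d$ and on a torus, the Hessian and the Laplacian have the same $L^2$-norm. Therefore
\begin{equation}\label{eq:smooth}
\|\nabla u_k^h\|_{H^1(X_k\times I)}\le C/h .
\end{equation}
By Rellich's theorem, $(\nabla u_k^h)_k$ is precompact in $L^2(B_r\times I)$ for each $h$ and $r$. By \eqref{eq:close}, so is $(\nabla u_k)_k$. We extract a subsequence that converges for all $r$ and $I$.

We now apply the Poincar\'e--Wirtinger inequality
\[
\|w\|_{L^2(B_r)}\le Cr\|\nabla w\|_{L^2(B_r)}+|B_r|^{-1/2}\|w\|_{L^1(B_r)}
\]
to $w=u_k(t)-u_l(t)$. With the bound in $L^\infty(0,T;L^1)$, it yields
\[
\limsup_{k,l\to\infty}\|u_k-u_l\|_{L^2(B_r\times I)}\le Cr^{-d/2}.
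\]
The left-hand side is non-decreasing in $r$, so it is zero. Thus $(u_k,\nabla u_k)$ converges in $L^2_{\rm loc}(Q_T)$ and, after a further extraction, almost everywhere. The bound \eqref{eq:H1} then gives $u\in L^2(0,T;H^1(\R^d))$ and the convergence in $L^1(B_r\times(0,T))$.
\end{proof}

\subsection{Passing to the limit \texorpdfstring{$\es\to0$}{}}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The triples $(\varrho_\es,u_\es,f_\es)$ satisfy \eqref{H} with constants independent of $\es$. Let us check \eqref{S}. The map $\varrho\mapsto u$ is increasing and $\gamma p_M$-Lipschitz on $[0,\varrho_M]$. By \eqref{eq:H1},
\begin{equation}\label{eq:AL}
\begin{aligned}
\int_0^{T-\tau}\!\!\int_{X_\es}|D_\tau u_\es|^2
&\le\gamma p_M\int_0^{T-\tau}\langle D_\tau\varrho_\es,D_\tau u_\es\rangle\\
&\le2\gamma p_M\,\tau\,\|\partial_t\varrho_\es\|_{L^2(0,T;H^{-1})}\|u_\es\|_{L^2(0,T;H^1)}\le C\gamma\tau .
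\end{aligned}
\end{equation}
As $f_\es$ is bounded in $L^2$, we get $S_\es(\tau)\le C\sqrt{\gamma\tau}$. Since $\gamma$ is fixed, Proposition~\ref{prop:compact} applies.

Along a sequence $\es\to0$, we thus have $\nabla u_\es\to\nabla u$ in $L^1(B_r\times(0,T))$ for all $r$, and $u_\es\to u$ a.e. Hence $\varrho_\es\to\varrho$ and $p_\es\to p=\varrho^\gamma\le p_M$ boundedly and a.e., with $u=\frac{\gamma}{\gamma+1}\varrho^{\gamma+1}$. The mass bound and \eqref{eq:gradp} give $\varrho\in L^1(Q_T)$ and $\nabla p\in L^2(Q_T)$. By the chain rule, $\nabla u=\varrho\nabla p$.

By \eqref{eq:bounds}, we may also assume that $\sigma_\es\rightharpoonup\sigma$ weakly$^*$ in $L^\infty$, with $0\le\sigma\le Ke^{2Mt}$ and $\int_0^1\sigma\dd y=1$. The translates $\hat\sigma_\es$ have the same limit. Set $n:=\sigma\varrho$, so that $\int_0^1n\dd y=\varrho$ and $\sigma\nabla u=n\nabla p$.

Test Eq.~\eqref{eq:neps} against $\varphi$, whose support lies inside the cell of $X_\es$ for small $\es$. Each space-time integrand is the product of $\sigma_\es$ or $\hat\sigma_\es$ with a factor that converges strongly in $L^1$, and the initial data converge in $L^1_{\rm loc}$. In the limit the two terms containing $M$ cancel, and we obtain Eq.~\eqref{eq:weak}.
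\end{proof}

\section{Incompressible limit}\label{sec:limit}

Let $n_\gamma$ be weak solutions satisfying \eqref{ass:family}, and define $u_\gamma,f_\gamma$ by \eqref{eq:total}. Then $\nabla u_\gamma=\varrho_\gamma\nabla p_\gamma$ belongs to $(L^1\cap L^2)(Q_T)$, and $|f_\gamma|\le M\varrho_\gamma$. Test functions independent of $y$ in \eqref{eq:weak} give Eq.~\eqref{eq:total}. Using cut-offs in $x$ that tend to $1$, and Gronwall's lemma, we find $\|\varrho_\gamma(t)\|_{L^1}\le e^{Mt}\|n_{\gamma,0}\|_{L^1}$. So \eqref{H} holds on $\R^d$, with constants independent of $\gamma$.

\subsection{Proof of Theorem~\ref{thm:limit}}

The estimate \eqref{eq:AL} degenerates as $\gamma\to\infty$. We verify \eqref{S} instead from the monotonicity of $R$ and the equation for $n_\gamma$.

\begin{lemma}[Source term]\label{lem:source}
We have $S_\gamma(\tau)\le C\tau$, with $C$ independent of $\gamma$.
\end{lemma}

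\begin{proof}
We omit the index $\gamma$. Write $p=P(u)$, where $P(s)=\bigl(\frac{\gamma+1}{\gamma}s\bigr)^{\gamma/(\gamma+1)}$ is increasing, and set
\[
G(y,x,t):=\int_0^{u(x,t)}R(y,P(s))\dd s .
\]
Then $|G|\le Mu$ and $|\nabla G|\le M|\nabla u|$. By \eqref{ass:R}, $G$ is a concave function of $u$, so $R(y,p(t+\tau))\,D_\tau u(t)\le D_\tau G(t)$. Multiplying by $n(t+\tau)\ge0$ and integrating in $y$, we get
\begin{equation}\label{eq:split}
f(t+\tau)\,D_\tau u(t)\le\int_0^1D_\tau(nG)(t)\dd y-\int_0^1G(t)\,D_\tau n(t)\dd y .
\end{equation}
Since $\int_0^1|nG|\dd y\le M\varrho u$, the first term contributes at most $C\tau$ to $S(\tau)$, by \eqref{eq:shift}.

For the second term, we test the equation for $n$ on $[t,t+\tau]$ against the fixed function $G(t)\in L^2(0,1;H^1(\R^d))$. This is allowed by density for a.e.\ $t$, because $n$ and $n\nabla p$ belong to $L^2([0,1]\times Q_T)$. Using $\int_0^1n|\nabla p|\dd y=|\nabla u|$, we find
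\[
\Bigl|\int_0^1\!\!\int_{\R^d}G(t)\,D_\tau n(t)\dd x\dd y\Bigr|
\le M\int_t^{t+\tau}\!\!\int_{\R^d}\bigl(|\nabla u(s)|\,|\nabla u(t)|+M\varrho(s)u(t)\bigr)\dd x\dd s .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:H1}, the integral of the right-hand side over $t\in(0,T-\tau)$ is at most $C\tau$.
\end{proof}

Proposition~\ref{prop:compact} now applies. Call the limit $p_\infty$, so that
\begin{equation}\label{eq:strong}
(u_\gamma,\nabla u_\gamma)\to(p_\infty,\nabla p_\infty)\qquad\text{a.e.\ and in }L^2_{\rm loc}(Q_T).
\end{equation}
By \eqref{eq:H1}, the gradients also converge weakly in $L^2(Q_T)$. The first bound in \eqref{eq:H1} excludes concentration near $t=0$ and $t=T$, so they converge strongly in $L^2(B_r\times(0,T))$. The same statements hold for $v_\gamma=\frac{\gamma+1}{\gamma}u_\gamma$.

Next, we have
\begin{equation}\label{eq:graph}
|p_\gamma-v_\gamma|=p_\gamma|1-\varrho_\gamma|\le C/\gamma .
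\end{equation}
Indeed, $s^\gamma(1-s)\le1/\gamma$ for $s\in[0,1]$, while $s-1\le s^\gamma/\gamma$ for $s\ge1$. Hence $p_\gamma\to p_\infty$ boundedly and a.e.

By \eqref{ass:family}, we can extract weak$^*$ limits $n_{\infty,0}$, $n_\infty$ and $\varrho_\infty=\int_0^1n_\infty\dd y$. The bound $\varrho_\gamma\le p_M^{1/\gamma}$ gives $\varrho_\infty\le1$. Passing to the limit in products of a weakly and a strongly convergent factor, we obtain $p_\infty(1-\varrho_\infty)=0$ from \eqref{eq:graph}, as well as
\begin{equation}\label{eq:reaction}
n_\gamma R(y,p_\gamma)\rightharpoonup n_\infty R(y,p_\infty),\qquad f_\gamma\rightharpoonup f_\infty:=\int_0^1n_\infty R(y,p_\infty)\dd y,
\end{equation}
weakly$^*$ in $L^\infty$. Eq.~\eqref{eq:limit} is then the limit of Eq.~\eqref{eq:total}. \qed

\subsection{Proof of Theorem~\ref{thm:compl}}

Take $\psi\in C_c^\infty(Q_T)$ in the energy identity \eqref{eq:energy}. Since $0\le e(\varrho_\gamma)\le C/\gamma$, the convergences \eqref{eq:strong} and \eqref{eq:reaction} give
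\[
0=\iint_{Q_T}\bigl(\nabla p_\infty\cdot\nabla(p_\infty\psi)-f_\infty p_\infty\psi\bigr)\dd x\dd t ,
\]
which is Eq.~\eqref{eq:compl}.

In Eq.~\eqref{eq:weak}, only the limit of $n_\gamma\nabla p_\gamma$ remains to be found. We have
\[
\int_0^1|n_\gamma\nabla p_\gamma-n_\gamma\nabla u_\gamma|\dd y=|1-\varrho_\gamma|\,|\nabla u_\gamma| .
\]
The right-hand side tends to zero almost everywhere. Indeed, $\varrho_\gamma=p_\gamma^{1/\gamma}\to1$ a.e.\ on $\{p_\infty>0\}$, while $\nabla u_\gamma\to\nabla p_\infty=0$ a.e.\ on $\{p_\infty=0\}$. Being bounded in $L^2(Q_T)$, it tends to zero in $L^1(B_r\times(0,T))$ for every $r$. Finally, $n_\gamma\nabla u_\gamma\rightharpoonup n_\infty\nabla p_\infty$ weakly in $L^2([0,1]\times B_r\times(0,T))$, because $\nabla u_\gamma$ converges strongly. We can therefore pass to the limit in Eq.~\eqref{eq:weak}. \qed

\begin{remark}[Additional regularity]
The argument is quantitative. Lemmas~\ref{lem:key} and~\ref{lem:source} show that $\nabla u_\gamma$ is within $C\sqrt h$ of $\nabla u_\gamma^h$, locally in time, and \eqref{eq:smooth} bounds the latter in $H^1$ by $C/h$. For $I\Subset(0,T)$ and small $(z,s)\in\R^d\times\R$, the choice $h=(|z|+|s|)^{2/3}$ gives
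\[
\|\nabla v_\gamma(\cdot+z,\cdot+s)-\nabla v_\gamma\|_{L^2(\R^d\times I)}\le C_I\,(|z|+|s|)^{1/3}
\]
uniformly in $\gamma$, for all weak solutions satisfying \eqref{ass:family}.
\end{remark}

\end{document}
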